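\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hp}{\mathsf H_\varphi}
\newcommand{\Dp}{\mathsf D_\varphi}
\newcommand{\ind}{\mathsf{Ind}}
\newcommand{\Time}{\mathsf{Time}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\poly}{\mathsf{poly}}

\title{A Short Proof of the Unified Equivalence between\\ Hardness and Pseudoentropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

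\begin{document}
\maketitle

\begin{abstract}
Hu and Vadhan (2025) proved that one efficiently computable function witnesses the equivalence between computational \emph{hardness} and \emph{pseudoentropy} for a whole family of entropy notions at once. We give a short, elementary proof of their theorem, with a slightly better size bound. Our function is any minimizer of logarithmic loss plus a multiple of circuit size, among the predictors of a fixed precision. Comparing it with a constant predictor shows that it is small, and comparing it with a single perturbation of itself shows that it fools a given distinguisher.

The perturbation is a linear reweighting that sets aside a little probability mass, so that every probability can be rounded \emph{upward}. It is analyzed with the inequality $\ln(1+z)\ge z-z^2$. This removes mirror descent, convex duality, the approximation of softmax, and the tracking of accumulated numerical error from the proof. Repeating the same perturbation proves the uniform version of the theorem.
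\end{abstract}

\section{Introduction}

\subsection{Background on Pseudoentropy Characterizations}

A label $Y$ that is hard to predict from an input $X$ looks random to efficient observers who know $X$. This principle goes back to Yao~\cite{Yao82}. Vadhan and Zheng~\cite{VZ12,Zhe14} made it quantitative for Shannon entropy and min-entropy, and Zheng~\cite{Zhe14} did so for entropies defined by differentiable, strictly convex functions. Casacuberta, Dwork, and Vadhan~\cite{CDV24} derived such characterizations from multicalibration, at a cost exponential in the number $L$ of labels. Hu and Vadhan~\cite{HV25} then unified these results, at a cost polynomial in $L$.

\begin{theorem}[\cite{HV25}; informal statement of Theorem~\ref{thm:main}]
\label{thm:informal}
For every random variable $(X,Y)$ on $\zo^n\times[L]$, there is a small randomized circuit $S$ with two properties:
\begin{enumerate}
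\item $(X,S(X))$ is computationally indistinguishable from $(X,Y)$.
\item For every entropy notion with bounded, efficiently computable subgradients, the entropy of $S(X)$ given $X$ exceeds that of $Y$ given $X$ by at least the corresponding divergence between the two, up to a small error.
\end{enumerate}
Conversely, no indistinguishable label gains noticeably more entropy than the divergence achieved by an efficient predictor.
\end{theorem}

The difficulty lies in what Hu and Vadhan call the \emph{Enhanced Regularity/Leakage-Simulation Lemma}, an extension of results in~\cite{TTV09,JP14,DKRRY21}. It provides a small simulator that fools distinguishers even when they are shown the simulator's own probabilities. Like earlier constructions for large label sets~\cite{VZ13,CCL18,DLLT23}, their proof runs the multiplicative weights algorithm. It has an analytic part and a numerical part. The first bounds the number of rounds by mirror descent, deriving the smoothness of log-sum-exp from Pinsker's inequality and convex duality. The second implements the algorithm by a circuit: it approximates softmax by Taylor expansion and maintains five invariants that control a finite-precision run alongside an ideal one.

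\subsection{Our Contributions}

We prove the theorem of Hu and Vadhan at full strength, replacing both parts by one elementary lemma (Lemma~\ref{lm:update}).
\begin{itemize}
\item The simulator is defined in one line, as a minimizer of logarithmic loss plus a size penalty. The nonuniform proof has no algorithm and no induction.
\item Every predictor in the argument is computed exactly by a Boolean circuit, and the step from one predictor to a better one only adds, multiplies, and rounds. There is no exponential to evaluate, no division or projection, and no ideal run to stay close to.
\item The additive term $L\cdot\poly(1/\eps,\log L)$ in the size of the simulator becomes $\widetilde O(L/\eps^2)$.
\item The same lemma gives the uniform version of the theorem (Theorem~\ref{thm:unif}).
\end{itemize}
The complete proof of the main theorem consists of Sections~\ref{sec:prelim}, \ref{sec:reg}, and~\ref{sec:nonunif}, and invokes no outside result.

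\paragraph{Sources of the ideas.}
We keep Hu and Vadhan's reduction to the simulation lemma and their proof of the converse, both of which are already short. As in their proof, the underlying mechanism is that a successful distinguisher lowers a KL divergence.

Replacing boosting by size-penalized loss minimization is an idea of B{\l}asiok, Gopalan, Hu, Kalai, and Nakkiran~\cite{BGHKN24}, who develop it for binary labels and real-valued networks. Cao and Vempala~\cite{CV25}, building on~\cite{AGK22}, show by exponential reweighting that language models minimizing logarithmic loss are indistinguishable from their training distribution. Our linear reweighting is a step of the replicator dynamics, known in online learning as the Weighted-Score Update of Freeman, Pennock, Podimata, and Wortman Vaughan~\cite{FPPV20}. The use of $\ln(1+z)\ge z-z^2$ for linear updates is standard; see the Prod algorithm of Cesa-Bianchi, Mansour, and Stoltz~\cite{CMS07}. For binary labels and squared loss, Dwork and Tankala~\cite{DT25} charge the rounding error of each step to the potential. A different approach to pseudoentropy, through convex duality and the MaxEnt algorithm, is taken by Gopalan, Prabhakaran, and Tankala~\cite{GPT26}.

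What we add is a form of the linear update that maps a fixed finite grid to itself and loses only a constant factor by doing so. It lets the minimization argument run directly on Boolean circuits, with the required logarithmic dependence on $L$.

\section{Technical Overview}

\subsection{Notation}
\label{sec:notation}

We use the notation of~\cite{HV25}. Let $\Delta_L$ be the set of probability vectors on $[L]=\{1,\ldots,L\}$; we assume $L\ge2$, as the case $L=1$ is trivial. A random variable $(X,Y)$ on $\zo^n\times[L]$ is specified by the distribution $\mu$ of $X$ and the function $g^*:\zo^n\to\Delta_L$ that gives the conditional distribution of $Y$. Both are arbitrary. For $g,h:\zo^n\to\R^L$, write $\langle g,h\rangle:=\E\langle g(X),h(X)\rangle$.

Circuits are Boolean with fan-in two, and their size is the number of gates, including output gates. A number is written as a sign and a finite binary expansion. We write $\size(g)$ for the circuit complexity of $g$, and $\Time(T)$ for the set of $g:\zo^n\to\Delta_L$ with $\size(g)\le T$. As in~\cite{HV25}, a size bound on a function of $v\in\Delta_L$ applies to the finite-precision vectors on which the function is called. Our simulator, like theirs, uses $O(\log(L/\eps))$ bits per coordinate.

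\begin{definition}[Indistinguishability]
The set $\ind(g^*;T,\eps)$ consists of all $s:\zo^n\to\Delta_L$ such that $|\langle s-g^*,f\rangle|\le\eps$ whenever $f:\zo^n\to[-1,1]^L$ has size at most $T$.
\end{definition}

\begin{definition}[Entropy and Bregman Divergence]
\label{def:entropy}
Given a convex $\varphi:\Delta_L\to\R$ with a chosen subgradient $\nabla\varphi(v)$ at each point $v$, and given $g,h:\zo^n\to\Delta_L$, set
\[
\Hp(g):=-\E[\varphi(g(X))],\qquad
\Dp(h\|g):=\Hp(g)-\Hp(h)-\langle h-g,\nabla\varphi\circ g\rangle.
\]
\end{definition}
We have $\Dp(g\|g)=0$, and $\Dp(h\|g)\ge0$ by the definition of a subgradient.

\subsection{Formal Statement of Results}

\begin{theorem}
\label{thm:main}
Let $T>0$ and $\eps\in(0,1)$. Let $\Phi$ be a family of convex functions $\varphi:\Delta_L\to\R$ whose chosen subgradients lie in $[-1,1]^L$. Suppose that each $\nabla\varphi$ is approximated within $\ell_\infty$ error $\eps/4$ by a function $r_\varphi:\Delta_L\to[-1,1]^L$ of size at most $T_\Phi$.\footnote{An approximation that leaves $[-1,1]^L$ can be clipped. This does not increase its error and changes its size by a constant factor.} There is a bound
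\begin{equation}
\label{eq:size}
T'=O\left(\frac{\bigl(T+T_\Phi+L\log^2(L/\eps)\bigr)\log L}{\eps^2}\right)
\end{equation}
such that the following hold for all $\mu$ and $g^*$.
\begin{enumerate}
\item Some $s\in\ind(g^*;T,\eps)\cap\Time(T')$ satisfies
\begin{equation}
\label{eq:forward}
\Hp(s)-\Hp(g^*)\ge\Dp(g^*\|s)-\eps\quad\text{for every $\varphi\in\Phi$}.
\end{equation}
\item Conversely, for all $\varphi\in\Phi$, $s\in\ind(g^*;T+T_\Phi,\eps/2)$, and $g\in\Time(T)$,
\begin{equation}
\label{eq:converse}
\Hp(s)-\Hp(g^*)\le\Dp(g^*\|g)+\eps.
\end{equation}
\end{enumerate}
\end{theorem}

This is the main theorem of Hu and Vadhan~\cite[Theorem~2.5]{HV25}, with \eqref{eq:size} in place of their weaker bound $O((T+T_\Phi)\eps^{-2}\log L+L\cdot\poly(1/\eps,\log L))$. The uniform version needs further definitions, and we state it in Section~\ref{sec:unif}.

\subsection{Proof Idea: A Fair Bet with a Small Fee}

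Suppose that a predictor announces $v\in\Delta_L$ and a distinguisher answers with $t\in[-1,1]^L$, claiming that $t_Y$ will tend to fall below its predicted mean $\langle v,t\rangle$. For a small stake $\eta$, consider the bet that multiplies one's wealth by $1+\eta(\langle v,t\rangle-t_y)$ when the label is $y$. This bet is fair under $v$, so the numbers
\[
v_y\bigl(1+\eta(\langle v,t\rangle-t_y)\bigr),\qquad y\in[L],
\]
already form a probability vector. If the distinguisher has advantage $a$, this new prediction improves the logarithmic loss by $\eta a-O(\eta^2)$.

The new vector has more digits than $v$, so it must be rounded. Rounding a small probability down can be ruinous for the logarithmic loss, whereas rounding up can only help. We therefore charge a fee of $\eta^2$ for the bet and spend the freed mass on rounding every coordinate up. The fee has the same order as the error term that is already present. Thus a good distinguisher buys a definite improvement in loss for a fixed number of gates, and a predictor that optimally trades loss against gates admits no good distinguisher.

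\section{Preliminaries}
\label{sec:prelim}

Let $\eta\le1/13$ be a power of two, to be chosen later, and put $\ell:=\lceil\log_2L\rceil$ and $M:=2^\ell/\eta^2$. The \emph{grid} $G$ is the set of vectors in $\Delta_L$ whose coordinates are positive integer multiples of $1/M$. A \emph{predictor} is a function $s:\zo^n\to G$, and its \emph{logarithmic loss} is
\[
\loss(s):=\E[-\ln s(X)_Y]\in[0,\infty).
\]
Let $s_0$ be the constant predictor that gives mass $2^{-\ell}$ to each label and any remaining mass to label~$1$. Then $\loss(s_0)\le\ell$ and $\size(s_0)=O(L\log M)$.

We will use the inequality
\begin{equation}
\label{eq:log}
\ln(1+z)\ge z-z^2\quad\text{for $z>-1/2$}.
\end{equation}
It holds because the difference of the two sides vanishes at $0$ and has derivative $z(1+2z)/(1+z)$, which has the sign of $z$.

\section{Enhanced Regularity/Leakage-Simulation Lemma}
\label{sec:reg}

A \emph{distinguisher} is a function $\tau:\zo^n\times\Delta_L\to[-1,1]^L$. Its \emph{advantage} against $s$ is
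\[
\adv(s,\tau):=\E\bigl\langle s(X)-g^*(X),\,\tau(X,s(X))\bigr\rangle.
\]

\begin{theorem}
\label{thm:reg}
For all $\mu$, $g^*$, $T>0$, and $\eps\in(0,1)$, there is a function $s:\zo^n\to\Delta_L$ of size
$O\bigl((T+L\log^2(L/\eps))\,\eps^{-2}\log L\bigr)$
such that $\adv(s,\tau)\le\eps$ for every distinguisher $\tau$ of size at most $T$.
\end{theorem}

The theorem will follow from the next lemma.

\begin{lemma}[One Bet]
\label{lm:update}
There is a map $U:G\times[-1,1]^L\to G$, computed by a circuit of size $A=O(L\log^2M)$, with the following property. For every predictor $s$ and distinguisher $\tau$, the predictor $s^\tau(x):=U\bigl(s(x),\tau(x,s(x))\bigr)$ satisfies
\[
\loss(s)-\loss(s^\tau)\ge\eta\cdot\adv(s,\tau)-12\eta^2.
\]
\end{lemma}

\begin{proof}
Given $(v,t)$, drop all but the first $\log_2(1/\eta)$ fractional bits of each coordinate of $t$. This gives $\hat t\in[-1,1]^L$ with $\|\hat t-t\|_\infty\le\eta$. Put
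\[
z_y:=\eta\bigl(\langle v,\hat t\rangle-\hat t_y\bigr)-\eta^2,
\qquad\text{so that}\qquad |z_y|\le3\eta<1/2.
\]
The $L$ numbers $v_y(1+z_y)$ are positive and sum to $1-\eta^2$. Round each one up to a multiple of $1/M$. This adds at most $L/M\le\eta^2$ in total, so the sum is still at most $1$. Give the remaining mass to label~$1$, and let $U(v,t)\in G$ be the result. The computation takes $O(L)$ additions, multiplications, and roundings of $O(\log M)$-bit numbers, hence $O(L\log^2M)$ gates.

Since $U(v,t)_y\ge v_y(1+z_y)$, inequality \eqref{eq:log} gives, for every $y$,
\[
\ln U(v,t)_y-\ln v_y\;\ge\;z_y-9\eta^2\;\ge\;\eta\bigl(\langle v,t\rangle-t_y\bigr)-12\eta^2,
\]
where the last step loses $\eta^2$ for the fee and $2\eta^2$ for the truncation. Now set $v=s(X)$, $t=\tau(X,s(X))$, and $y=Y$, and take expectations, using $\E[t_Y\mid X]=\langle g^*(X),t\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
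Let $\eta$ be the power of two in $(\eps/26,\eps/13]$, and let $\lambda:=\eta^2/(T+A)$. Among the finitely many predictors, choose one that minimizes
\[
\loss(s)+\lambda\cdot\size(s).
\]

First compare this minimizer $s$ with $s_0$. Since $\loss(s)\ge0$ and $\loss(s_0)\le\ell$,
\[
\size(s)\le\size(s_0)+\ell/\lambda=\size(s_0)+(T+A)\,\ell/\eta^2.
\]
This is the claimed bound, because $\log M=O(\log(L/\eps))$.

Next compare $s$ with $s^\tau$, where $\tau$ has size at most $T$. A circuit for $s^\tau$ computes $s(x)$ once and feeds it to both $\tau$ and $U$, so $\size(s^\tau)\le\size(s)+T+A$. By Lemma~\ref{lm:update} and minimality,
\[
\eta\cdot\adv(s,\tau)-12\eta^2\le\loss(s)-\loss(s^\tau)\le\lambda(T+A)=\eta^2.
\]
Hence $\adv(s,\tau)\le13\eta\le\eps$.
\end{proof}

The same proof gives the form of the lemma for an arbitrary family of distinguishers~\cite[Theorem~4.1]{HV25}. Allow oracle gates for members of the family, count each one as $A$ gates, and take $T=A$. The minimizer then has $O(\eps^{-2}\log L)$ oracle gates and $O(A\eps^{-2}\log L)$ ordinary gates.

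\section{Pseudoentropy Characterizations}

\subsection{Nonuniform Setting}
\label{sec:nonunif}

We now deduce the main theorem, following~\cite{HV25}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For all $s,g:\zo^n\to\Delta_L$, subtracting the definition of $\Dp(s\|g)$ from that of $\Dp(g^*\|g)$ gives
\begin{equation}
\label{eq:identity}
\Hp(s)-\Hp(g^*)=\Dp(g^*\|g)-\Dp(s\|g)-\langle s-g^*,\nabla\varphi\circ g\rangle.
\end{equation}
Because $\|s(x)-g^*(x)\|_1\le2$, replacing $\nabla\varphi$ by $r_\varphi$ changes the last term by at most $\eps/2$.

For Part~1, take $s$ from Theorem~\ref{thm:reg} with size bound $T+T_\Phi+L$ and error $\eps/2$. Its size obeys \eqref{eq:size}. The distinguishers $\tau(x,v)=\pm f(x)$, where negation costs $L$ gates, show that $s\in\ind(g^*;T,\eps)$. The distinguishers $\tau(x,v)=r_\varphi(v)$ show that $\langle s-g^*,r_\varphi\circ s\rangle\le\eps/2$ for every $\varphi\in\Phi$. Now \eqref{eq:identity} with $g=s$ gives \eqref{eq:forward}.

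For Part~2, the function $r_\varphi\circ g$ has size at most $T+T_\Phi$, so $\langle s-g^*,r_\varphi\circ g\rangle\ge-\eps/2$. Now \eqref{eq:identity} and $\Dp(s\|g)\ge0$ give \eqref{eq:converse}.
\end{proof}

\subsection{Uniform Setting}
\label{sec:unif}

A uniform algorithm cannot search over all predictors, but it can apply Lemma~\ref{lm:update} repeatedly. We first recall the model of~\cite{HV25}. A \emph{sample for $g:\zo^n\to\Delta_L$} is a triple $(x,y,y^*)$ in which $x\sim\mu$, and $y\sim g(x)$ and $y^*\sim g^*(x)$ are independent given $x$. We take $T\ge n$, so that inputs can be read.

\begin{definition}[Oracles]
An \emph{$(m,T)$-distinguishing oracle} $\cA$ reads $m$ samples for $g$ and describes a function $f:\zo^n\to[-1,1]^L$. An \emph{$(m,T)$-calibration oracle} $\cB$ reads $m$ samples for $g$, with each $x$ replaced by $g(x)$, and describes a function $r:\Delta_L\to[-1,1]^L$. Both oracles run in time $T$, and the functions they describe can be evaluated in time $T$.

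We call $g$ \emph{$(\cA,\eps,\delta)$-distinguishable} from $g^*$ if $\langle g-g^*,f\rangle>\eps$ with probability at least $1-\delta$, and \emph{$(\cA,\eps,\delta)$-indistinguishable} otherwise. We call $\cB$ \emph{$(\Phi,\eps_1,\eps,\delta)$-weak agnostic} if, for all $g$ and $g^*$ such that $\langle g-g^*,\nabla\varphi\circ g\rangle>\eps_1$ for some $\varphi\in\Phi$, its output satisfies $\langle g-g^*,r\circ g\rangle>\eps$ with probability at least $1-\delta$.
\end{definition}

\begin{theorem}[{\cite[Theorem~5.3]{HV25}}]
\label{thm:unif}
Let $\Phi$ be a family of convex functions on $\Delta_L$ with chosen subgradients in $[-1,1]^L$, and let $\eps,\delta\in(0,1/2)$. There are $\delta'=\Omega(\delta\eps^2/\log L)$ and an algorithm $\cS$ with the following properties, for all $\mu$ and $g^*$ and all $(m,T)$-oracles $\cA$ and $\cB$ as above.
\begin{enumerate}
\item Using $\cA$, $\cB$, and $\poly(m,\log L,1/\eps,\log(1/\delta))$ independent copies of $(X,Y)$, the algorithm outputs a function $s:\zo^n\to\Delta_L$. Both running $\cS$ and evaluating $s$ take time $\poly(m,T,L,1/\eps,\log(1/\delta))$.
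\item Suppose that $\cB$ is $(\Phi,\eps_1,\eps,\delta')$-weak agnostic. Then with probability at least $1-\delta$, the output $s$ is $(\cA,\eps,\delta')$-indistinguishable from $g^*$ and
\[
\Hp(s)-\Hp(g^*)\ge\Dp(g^*\|s)-\eps_1\quad\text{for every $\varphi\in\Phi$}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta$ be the power of two in $(\eps/52,\eps/26]$, and put $K:=\ell/\eta^2$ and $\delta':=\delta/(4K)$. Start with $s=s_0$, perform at most $K$ of the following rounds, and output the final $s$.
\begin{quote}
Run $\cA$ and $\cB$ on fresh samples for $s$, and view their outputs $f(x)$ and $r(v)$ as distinguishers $\tau(x,v)$. Estimate each advantage by averaging $\langle s(X),t\rangle-t_Y$, where $t=\tau(X,s(X))$, over $q$ fresh copies of $(X,Y)$. If the estimate for one of the two distinguishers $\tau$ exceeds $3\eps/4$, replace $s$ by $s^\tau$. Otherwise stop.
\end{quote}
The averaged quantity lies in $[-2,2]$. By Hoeffding's inequality, an estimate errs by more than $\eps/4$ with probability at most $2\exp(-q\eps^2/128)$, which is at most $\delta'$ for a suitable $q=O(\eps^{-2}\log(1/\delta'))$. The algorithm uses $O(K(m+q))$ copies of $(X,Y)$. Evaluating $s(x)$ takes at most $K$ evaluations of a distinguisher and of $U$, and a label can then be drawn exactly from $s(x)$ using $\log_2M$ random bits. This proves Part~1.

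For Part~2, call a round \emph{bad} if, for the current $s$, one of the following occurs:
\begin{enumerate}
\item[(a)] one of the two estimates errs by more than $\eps/4$;
\item[(b)] $s$ is $(\cA,\eps,\delta')$-distinguishable, but $f$ has advantage at most $\eps$;
\item[(c)] $\langle s-g^*,\nabla\varphi\circ s\rangle>\eps_1$ for some $\varphi\in\Phi$, but $r$ has advantage at most $\eps$.
\end{enumerate}
Given the earlier rounds, a round is bad with probability at most $4\delta'$. So with probability at least $1-\delta$ no round is bad, and we assume this from now on.

Every replacement uses a distinguisher with advantage greater than $\eps/2\ge13\eta$, so by Lemma~\ref{lm:update} it lowers the loss by more than $\eta^2$. The loss is nonnegative and starts at no more than $\ell=K\eta^2$, so some round ends with a stop. In that round both advantages are at most $\eps$. Since neither (b) nor (c) occurs, $s$ is $(\cA,\eps,\delta')$-indistinguishable and $\langle s-g^*,\nabla\varphi\circ s\rangle\le\eps_1$ for every $\varphi\in\Phi$. Identity \eqref{eq:identity} with $g=s$ finishes the proof.
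\end{proof}

The uniform converse~\cite[Theorem~2.7]{HV25} needs no further argument. The proof of \eqref{eq:converse} uses only the bound $\langle s-g^*,f\rangle\le\eps/2$ for the single function $f=-r_\varphi\circ g$. If $g$ and $r_\varphi$ are computable in uniform time $T$ and $T_\Phi$, then $f$ is computable in uniform time $O(T+T_\Phi)$.

\end{document}
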